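\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{mathrsfs,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\N}{N}
\newcommand{\cO}{\mathscr O}
\newcommand{\cI}{\mathscr I}
\newcommand{\cM}{\mathscr M}
\newcommand{\cN}{\mathscr N}
\newcommand{\fX}{\mathfrak X}

\title{Meromorphic functions near nef subvarieties of small codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
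\begin{document}

\begin{abstract}
We study neighborhoods of a projective manifold whose normal bundle is a successive extension of line bundles. The neighborhood is not assumed to lie in an algebraic variety.

If the line bundles are ample and the dimension is at least $150r^2\log(2r)$, where $r$ is the codimension, we show that the field of meromorphic functions has maximal transcendence degree. For these normal bundles and in this range, this answers a question of Falla Luza, Loray and Pereira. For formal neighborhoods, we obtain the same conclusion when the line bundles are only nef, with large numerical dimension.
\end{abstract}
\maketitle

\section{Introduction}

Positivity of the normal bundle limits the supply of meromorphic functions near a subvariety. Let $Y$ be a connected projective manifold of dimension $n\geq1$, embedded with codimension $r\geq 1$ in a complex manifold $X$ that need not be compact. Write $\mathbb C(X,Y)$ for the field of germs of meromorphic functions along $Y$. If the normal bundle is ample, this field has transcendence degree at most $n+r$ \cite[Theorem 6.7]{Har}. Halic extended this bound to partially ample normal bundles \cite{Hal}.

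Much less is known about the existence of meromorphic functions. When $r=1$ and $n\geq2$, Rossi proved that a neighborhood of $Y$ is an open subset of a projective manifold \cite{Ros}. On the other hand, for any $r\geq n$, Falla Luza, Loray and Pereira constructed embeddings with ample normal bundle realizing every transcendence degree from $0$ to $n+r$. They asked whether the transcendence degree must be $n+r$ when $r<n$ \cite[Question 1.1]{FLP}. As evidence, they showed that their construction, which uses leaf spaces of foliations on projective space, gives no counterexample.

Our first result is a positive answer for a class of normal bundles in every codimension.

\begin{theorem}\label{thm:an}
Suppose $\cN_{Y/X}$ is a direct sum, or more generally a successive extension, of $r$ ample line bundles. If
\[
n\geq150\,r^2\log(2r),
\]
then $\mathbb C(X,Y)$ has transcendence degree $\dim X$.
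\end{theorem}

The bound depends only on $r$, and the line bundles may be arbitrarily far from proportional. We do not assume that $Y$ moves, or that a neighborhood retracts holomorphically onto $Y$.

We now turn to nef subvarieties in the sense of Lau \cite{Lau}. In the smooth case these are the submanifolds with nef normal bundle. By a \textit{formal neighborhood} of $Y$ with normal bundle $\cN$ we mean a formal scheme $\fX$ with an ideal of definition $\cI$ such that
\[
\bigoplus_k\cI^k/\cI^{k+1}\cong\bigoplus_k\Sym^k\cN^\vee
\]
as graded algebras, with degree zero part $\cO_Y$. Its field of formal meromorphic functions is denoted by $K(\fX)$. Recall that the numerical dimension $\nu(L)$ of a nef line bundle $L$ is the largest $j$ such that $L^j\cdot H^{n-j}>0$, for $H$ ample.

\begin{theorem}\label{thm:formal}
Let $Y$ be a connected projective manifold of dimension $n\geq2$. Let $\fX$ be a formal neighborhood of $Y$ whose normal bundle is a successive extension of nef line bundles $L_1,\dots,L_r$. Suppose that
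\begin{equation}\label{hyp}
\nu(L_i)\geq20\,r^2\log n\qquad\text{for all }i.
\end{equation}
Then there are a line bundle $\cM$ on $\fX$ and a constant $c>0$ such that
\[
h^0(\fX,\cM^{\otimes m})\geq c\,m^{n+r}\qquad\text{for }m\gg0,
\]
and $K(\fX)$ has transcendence degree $n+r$.
\end{theorem}

These theorems do not settle the question of \cite{FLP} in full. We prove nothing for general ample normal bundles, nor for the remaining range $r<n<150r^2\log(2r)$.

Let us describe the proof. We lift sections from one infinitesimal neighborhood to the next, and show that there are more sections than obstructions. The obstructions lie in the groups $H^1(Y,mM-\sum k_iL_i)$, where $M=\cM|_Y$. It is natural to take $M$ ample, but then $\cM$ and its powers may have no sections at all (Example \ref{ex:blowup}). The trouble comes from divisors in $Y$ on which some $L_i$ is very small. We cannot simply allow poles along them, since we do not know that they extend to $\fX$.

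Instead, we add to a suitable ample divisor $A$ a pseudoeffective divisor $P$, which is numerically tiny but cancels $A$ on all the troublesome divisors at once (Proposition \ref{prop:P}). We find $P$ by maximizing a volume functional. This step is modeled on the solution of Minkowski's problem for curve classes by Lehmann and Xiao \cite{LX}. The divisor $M=A+P$ need not be nef, and we control its cohomology by restricting to complete intersection surfaces, in the spirit of the restriction theorems for $q$-ample divisors in \cite[Theorem A]{Kur2} and \cite[Theorem 1.2]{Lau}.

Throughout, the ground field is $\mathbb C$ and $\log$ is the natural logarithm. We use additive notation for line bundles on $Y$.

\section{Volumes and asymptotic cohomology}

This section collects the asymptotic estimates that we need. We refer to \cite{Laz} for volumes, Fujita approximation and the Khovanskii--Teissier inequalities. Write $x_+=\max(x,0)$.

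Let $W$ be a projective variety of dimension $e$. Fujita approximation and the Khovanskii--Teissier inequalities give
\begin{equation}\label{KT}
\vol(B)\cdot(H^e)^{e-1}\leq(B\cdot H^{e-1})_+^{e}
\end{equation}
for any class $B$ and any ample class $H$ on $W$.

For integral combinations $B,B'$ of a fixed finite set of line bundles on $W$, we have
\begin{equation}\label{Lip}
|h^i(W,B)-h^i(W,B')|\leq C\,\|B-B'\|\,(\|B\|+\|B'\|)^{e-1}.
\end{equation}
Here $\|\cdot\|$ is a norm on the coefficients. One sees this by adding or subtracting one very ample divisor at a time; cf.\ \cite{Kur1}. It makes the asymptotic bounds below uniform on compact sets of coefficients.

From now on $Y$ is a connected projective manifold of dimension $n\geq3$. For a prime divisor $D\subset Y$ and $t>0$, the restriction sequences for $D$ give
\begin{equation}\label{res}
\vol(B)-\vol(B-tD)\leq n\int_0^t\vol\bigl((B-sD)|_D\bigr)\,ds.
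\end{equation}
This holds for real classes $B$ by continuity.

\begin{definition}
For a $\mathbb Q$-divisor $B$ on $Y$, we set
\[
\psi(B)=\liminf_m\frac{h^0(Y,mB)-h^1(Y,mB)}{m^n/n!},
\]
where $m$ runs over the positive integers for which $mB$ is integral.
\end{definition}

By \eqref{Lip}, we may restrict $m$ to the multiples of any fixed integer. Moreover, $\psi$ extends continuously to the real span of any finite set of divisors.

For a nef class $\ell\not\equiv0$, put
\[
R(B,\ell)=\inf_H\frac{(B\cdot H^{n-2}\cdot\ell)_+^{n-1}}{(H^{n-1}\cdot\ell)^{n-2}},
\]
where $H$ runs over the nef classes with $H^{n-1}\cdot\ell>0$. The next lemma follows the usual proof of the algebraic Morse inequality \cite[Theorem 2.2.15]{Laz}.

\begin{lemma}\label{lem:subtract}
For $s\geq0$,
\[
\psi(B-s\ell)\geq\psi(B)-n\int_0^sR(B-\sigma\ell,\ell)\,d\sigma.
\]
\end{lemma}
\begin{proof}
The integrand is non-increasing in $\sigma$. By subdividing $[0,s]$, it is enough to show that for each $H$,
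\[
\psi(B-s\ell)\geq\psi(B)-ns\,\frac{(B\cdot H^{n-2}\cdot\ell)_+^{n-1}}{(H^{n-1}\cdot\ell)^{n-2}}.
\]
By continuity, we may assume that all data are rational and that $H$ and $\ell$ are ample. After rescaling $\ell$ and $s$, we may take $\ell$ to be a smooth very ample divisor $W$. For any line bundle $C$, the restriction sequence gives
\[
(h^0-h^1)(Y,C-W)\geq(h^0-h^1)(Y,C)-h^0(W,C).
\]
We apply this to $C=mB-jW$ for $0\leq j<ms$. Since $h^0(W,mB-jW)\leq h^0(W,mB)$, we get $\psi(B-s\ell)\geq\psi(B)-ns\vol(B|_W)$. Now use \eqref{KT} on $W$.
\end{proof}

\section{Restriction to complete intersection surfaces}

Here we give a criterion, involving only divisors on $Y$, for a divisor to become nef on a complete intersection surface. We then draw two consequences for $H^1$. The proof uses vector fields on the universal complete intersection, as in the work of Clemens, Ein and Voisin; see \cite{Voi}.

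\begin{proposition}\label{prop:surface}
Let $H$ be a very ample divisor and $B$ a $\mathbb Q$-divisor on $Y$. Suppose that
\begin{equation}\label{cond}
B^2\cdot H^{n-2}>0\quad\text{and}\quad B\cdot D\cdot H^{n-2}\geq0\ \text{ for every prime divisor }D\subset Y.
\end{equation}
Then for each $d\gg0$, there is a smooth complete intersection $S$ of $n-2$ members of $|dH|$ such that $B|_S$ is nef and big.
\end{proposition}
\begin{proof}
The form $q(D,D')=D\cdot D'\cdot H^{n-2}$ on $\N^1(Y)_{\mathbb R}$ is nondegenerate with one positive eigenvalue. By \eqref{cond}, $B$ lies in the same component of $\{q>0\}$ as $H$. Therefore $q(D,D)<0$ for every nonzero $D$ in the closed cone
\[
\{D:\ q(D,H)\geq0,\ q(D,B)\leq0\}.
\]
By homogeneity, $q(D,D)\leq-\kappa\|D\|^2$ on this cone for some $\kappa>0$. Hence only finitely many integral classes satisfy
\begin{equation}\label{bounded}
q(D,H)\geq0,\qquad q(D,B)\leq0,\qquad q(D,D+H)\geq0.
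\end{equation}
By Serre duality and Fujita vanishing, for $d\gg0$ we have $H^j(Y,D-jdH)=0$ for $1\leq j\leq n-2$ and for all line bundles $D$ satisfying \eqref{bounded}. The Koszul complex then shows that $H^0(Y,D)\to H^0(S,D)$ is surjective for all these $D$ and every complete intersection surface $S$ of type $(d,\dots,d)$.

We may also assume that $\Sym^dH^0(H)\to H^0(dH)$ is surjective. Let $\mathscr K$ be the kernel of $H^0(dH)\otimes\cO_Y\to\cO_Y(dH)$. Then $\mathscr K(H)$ is generated by the sections $s_0f\otimes s_1-s_1f\otimes s_0$, where $s_0,s_1\in H^0(H)$ and $f\in H^0((d-1)H)$.

Let $V=H^0(dH)^{\oplus(n-2)}$, and let $\mathcal S\subset Y\times V$ be the universal complete intersection. It is the total space of the vector bundle $\mathscr K^{\oplus(n-2)}$ on $Y$. Suppose that $B$ is not nef on any smooth fiber of $\mathcal S\to V$. Since the relative Hilbert scheme has countably many components, there is a prime divisor $\mathcal D\subset\mathcal S$, dominating $V$, whose general fiber is a reduced curve $\Gamma\subset S$ with $B\cdot\Gamma<0$. The line bundle $\cO(\mathcal D)$ is pulled back from a line bundle $D$ on $Y$. Thus $\Gamma\in\bigl|D|_S\bigr|$, and
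\[
q(D,H)>0,\qquad q(D,B)<0.
\]
It suffices to show that $D$ is effective, as this contradicts \eqref{cond}.

If $\mathcal D$ does not dominate $Y$, it is the preimage of a prime divisor, and we are done. Otherwise, the relative differential of its equation,
\[
T_{\mathcal S/Y}|_{\mathcal D}\longrightarrow\cO(\mathcal D)|_{\mathcal D},
\]
is nonzero by generic smoothness. As $T_{\mathcal S/Y}\otimes\cO(H)$ is globally generated, $D+H$ has a nonzero section on $\mathcal D$. This section vanishes on no component of the general $\Gamma$, so $(D+H)\cdot\Gamma\geq0$. Hence $D$ satisfies \eqref{bounded}, and the equation of $\Gamma$ lifts to $Y$.
\end{proof}

\begin{corollary}\label{cor:vanishing}
If $B$ is a line bundle satisfying \eqref{cond}, then $H^0(Y,-B)=H^1(Y,-B)=0$.
\end{corollary}
\begin{proof}
For $d\gg0$ and $i\leq1$, the Koszul complex shows that $H^i(Y,-B)$ injects into $H^i(S,-B)$. For $S$ as in Proposition \ref{prop:surface}, the latter group is zero by the Mumford--Ramanujam vanishing theorem.
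\end{proof}

For an ample $\mathbb Q$-divisor $A$, we set
\[
\delta(M)=\frac{(M\cdot A^{n-1})^2}{A^n}-M^2\cdot A^{n-2}.
\]
This number is nonnegative, and it does not change when a multiple of $A$ is added to $M$.

\begin{corollary}\label{cor:h1}
Let $M$ be a $\mathbb Q$-divisor and $J>0$ a rational number. If $JA-M$ satisfies \eqref{cond} with $A$ in place of $H$, then
\[
\psi(M)\geq\vol(M)-\binom n2J^{n-2}\,\delta(M).
\]
\end{corollary}
\begin{proof}
Choose a smooth complete intersection surface $S$ of members of $|aA|$ on which $JA-M$ is nef and big. The ideal $\cI_S^j$ has a resolution of length $n-3$ whose $i$-th term is a sum of copies of $\cO_Y(-(j+i)aA)$. So for fixed $m$, we have $H^1(Y,\cI_S^j(mM))=0$ for $j\gg0$. It follows that
\[
h^1(Y,mM)\leq\sum_{j\geq0}\binom{j+n-3}{n-3}h^1(S,mM-jaA).
\]
The terms with $ja\geq mJ$ are zero, by Mumford--Ramanujam vanishing.

Let $C=(mM-jaA)|_S$ with $ja<mJ$. We apply \eqref{KT} to $C$ and $-C$. Serre duality and Riemann--Roch then give
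\[
h^1(S,C)=h^0(S,C)+h^2(S,C)-\chi(S,C)
\leq\frac12\left(\frac{(C\cdot A)^2}{(A|_S)^2}-C^2\right)+o(m^2),
\]
uniformly in $j$ by \eqref{Lip}. The main term equals $\frac12m^2a^{n-2}\delta(M)$. The sum of the binomial coefficients over $j<mJ/a$ is asymptotic to $(mJ/a)^{n-2}/(n-2)!$, and the corollary follows.
\end{proof}

\section{Correcting an ample divisor}\label{s:M}

In this section and the next, $L_1,\dots,L_r$ are nef line bundles on $Y$ satisfying \eqref{hyp}. Since $\nu(L_i)\leq n$, this forces $n\geq90$ and $n\geq2r$. We set
\[
\theta=\frac{19.5\,r\log n}{n},\qquad v=(1-\theta)^{n-1},\qquad\epsilon=n^{-3r-6}.
\]
Then $\theta(n-1)\geq(6r+13)\log n$, and so
\begin{equation}\label{small}
2rv\leq\epsilon^2,\qquad\epsilon\leq n^{-9}.
\end{equation}

We first choose a polarization to which every $L_i$ contributes a definite share.

\begin{lemma}\label{lem:balance}
There are an ample $\mathbb Q$-divisor $A$ and positive rational numbers $w_i$ such that, with $\ell_i=w_iL_i$, the divisor $A-\sum\ell_i$ is ample and $\ell_i\cdot A^{n-1}\geq\theta A^n$ for all $i$.
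\end{lemma}
\begin{proof}
Fix an ample divisor $H$, and let $\nu=\min\nu(L_i)$. By \eqref{hyp}, there is a $\theta'>\theta$ with $r\theta'<\nu/n$. For $w\in(0,\infty)^r$, let $A_w=H+\sum w_iL_i$ and
\[
f(w)=\theta'\sum_i\log w_i-\frac1n\log(A_w^n).
\]
With $t=\max(1,w_1,\dots,w_r)$, we have $A_w^n\geq c\,t^\nu$ for some $c>0$. Hence
\[
f(w)\leq\theta'\sum_i\log(w_i/t)+(r\theta'-\nu/n)\log t+O(1).
\]
The right side tends to $-\infty$ as $w$ leaves every compact subset of $(0,\infty)^r$, so $f$ attains a maximum. There, $w_iL_i\cdot A_w^{n-1}=\theta'A_w^n$ for all $i$. Take a nearby rational point.
\end{proof}

We fix such $A$ and $\ell_i$. \textit{For the rest of this section, all intersection numbers, volumes and values of $\psi$ are divided by $A^n$.} Thus $A^n=1$. The inequalities of the previous sections are homogeneous, so they remain valid. The Khovanskii--Teissier inequalities give
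\begin{equation}\label{tail}
(A-\ell_i)^{n-1}\cdot A\leq\bigl((A-\ell_i)\cdot A^{n-1}\bigr)^{n-1}\leq v.
\end{equation}

\begin{definition}
For a prime divisor $D\subset Y$ and a class $B$, let
\[
\mu_D(B)=\frac{B\cdot D\cdot A^{n-2}}{D\cdot A^{n-1}}.
\]
We call $D$ \textit{bad} if $\mu_D(\ell_i)<\frac1{2n}$ for some $i$.
\end{definition}

\begin{proposition}\label{prop:P}
There is a pseudoeffective $\mathbb Q$-divisor $P$ on $Y$ such that
\begin{enumerate}
\item $P\cdot A^{n-1}\leq4n\epsilon$ and $\delta(P)\leq28n^2\epsilon$;
\item $\mu_D(P)\leq10n\epsilon$ for every prime divisor $D$;
\item $\mu_D(P)\leq-1$ for every bad divisor $D$.
\end{enumerate}
\end{proposition}
\begin{proof}
\begin{step}Find a small curve class that detects the bad divisors.\end{step}
Let
\[
\gamma=2\sum_i(A-\ell_i)^{n-1},\qquad\alpha=(1-\epsilon)A^{n-1}+\gamma.
\]
The class $\gamma$ is nonnegative on pseudoeffective divisors. By \eqref{tail} and \eqref{small}, $\gamma\cdot A\leq\epsilon^2$. Since $\ell_i$ and $A-\ell_i$ are nef,
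\[
(A-\ell_i)^{n-1}\cdot D\geq A^{n-1}\cdot D-(n-1)\,\ell_i\cdot A^{n-2}\cdot D
\]
for every prime divisor $D$. Therefore
\begin{equation}\label{alpha}
\frac{\alpha\cdot D}{A^{n-1}\cdot D}\geq
\begin{cases}1-\epsilon&\text{for every }D,\\2-\epsilon&\text{if $D$ is bad.}\end{cases}
\end{equation}

\begin{step}Solve an extremal problem.\end{step}
The classes $G\in\N^1(Y)_{\mathbb R}$ for which both $G$ and $A-G$ are pseudoeffective form a compact set. Let $G$ maximize the continuous function
\[
\Phi(G)=\vol(A-G)^{1/n}+\alpha\cdot G
\]
on this set. Put $Q=A-G$ and $g=G\cdot A^{n-1}$. We have $\vol(Q)^{1/n}\leq1-g$ by \eqref{KT}, and $\gamma\cdot G\leq\gamma\cdot A$. So
\[
1=\Phi(0)\leq\Phi(G)\leq1-\epsilon g+\epsilon^2.
\]
It follows that
\[
g\leq\epsilon,\qquad\vol(Q)^{1/n}\geq1-\alpha\cdot G\geq1-2\epsilon.
\]
In particular, $Q$ is big.

\begin{step}Vary $G$ in the direction of a prime divisor $D$.\end{step}
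For small $t>0$, the class $G+tD$ is still admissible. By maximality,
\[
\vol(Q)^{1/n}-\vol(Q-tD)^{1/n}\geq t\,\alpha\cdot D.
\]
We combine this with \eqref{res} and let $t\to0$, to obtain
\[
\vol(Q|_D)\geq\vol(Q)^{(n-1)/n}\,\alpha\cdot D\geq(1-2\epsilon)^{n-1}\,\alpha\cdot D.
\]
Then \eqref{KT}, applied on $D$, gives
\[
1-\mu_D(G)=\mu_D(Q)\geq(1-2\epsilon)\left(\frac{\alpha\cdot D}{A^{n-1}\cdot D}\right)^{1/(n-1)}.
\]
Note that $(2-\epsilon)^{1/(n-1)}\geq1+0.6/n$. Using \eqref{alpha}, we conclude that
\[
\mu_D(G)\leq3\epsilon\ \text{ for every }D,\qquad\mu_D(G)\leq-\frac1{2n}\ \text{ if $D$ is bad.}
\]

\begin{step}Bound $\delta(G)$ and conclude.\end{step}
The inequality $G\cdot D\cdot A^{n-2}\leq3\epsilon\,D\cdot A^{n-1}$ extends from prime divisors to all pseudoeffective classes. Taking $Q$ in place of $D$, we get $g-G^2\cdot A^{n-2}\leq3\epsilon$. As $g^2\leq g$, this gives $\delta(G)\leq3\epsilon$.

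Let $P$ be a $\mathbb Q$-divisor of class $3nG+H'$, where $H'$ is a sufficiently small ample real class. If $\eta A-H'$ is ample, then $0\leq\mu_D(H')\leq\eta$ for all $D$. So the perturbation is uniformly small, and $P$ has the required properties.
\end{proof}

We set $M=A+P$. For $u\in[0,\infty)^r$, write $\ell(u)=\sum u_i\ell_i$ and $|u|=\max u_i$.

\begin{proposition}\label{prop:estimates}
The following statements hold for $M$, and for any $\mathbb Q$-divisor numerically equivalent to it.
\begin{enumerate}
\item If $|u|\geq4n$, then $\ell(u)-M$ satisfies \eqref{cond} with $A$ in place of $H$.
\item If $|u|\leq4n$, then $\psi(M-\ell(u))\geq-100n^4\epsilon$.
\item If $|u|\leq1/n$, then $\psi(M-\ell(u))\geq\frac14-100n^4\epsilon$.
\end{enumerate}
\end{proposition}
\begin{proof}
By continuity, we may assume $u\neq0$. Write $\ell(u)=s\ell$ with $s=|u|$. Then $A-\ell$ is nef, and $\ell-\ell_i$ is nef for some $i$. Put $a_j=\ell^j\cdot A^{n-j}$, so that $a_1\geq\theta\geq2/n$.

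We start with (1), so let $s\geq4n$. If $D$ is bad, then $\mu_D(M)\leq0$. If $D$ is not bad, then $\mu_D(s\ell)\geq s/(2n)\geq2\geq\mu_D(M)$. In both cases $\mu_D(s\ell-M)\geq0$.

To estimate the square, note that the numbers $p_j=\binom nj\ell^j\cdot(A-\ell)^{n-j}$ form a probability distribution with
\[
\sum_jjp_j=na_1,\qquad\sum_jj(j-1)p_j=n(n-1)a_2.
\]
Its variance is nonnegative, so $a_2\geq a_1(na_1-1)/(n-1)\geq a_1/n$. We have $\ell\cdot M\cdot A^{n-2}\leq2a_1$, because $\mu_D(M)\leq2$ for all $D$ and $\ell$ is pseudoeffective. Also $M^2\cdot A^{n-2}\geq1-\delta(P)>0$. Hence
\[
(s\ell-M)^2\cdot A^{n-2}>s^2a_1/n-4sa_1\geq0.
\]
This proves (1).

Next we estimate $\psi(M)$. The divisor $(1+\frac1n)A-M=\frac1nA-P$ satisfies \eqref{cond}. Indeed, $\mu_D(\frac1nA-P)\geq\frac1n-10n\epsilon>0$ for all $D$, and
\[
\bigl(\tfrac1nA-P\bigr)^2\cdot A^{n-2}=\bigl(\tfrac1n-P\cdot A^{n-1}\bigr)^2-\delta(P)\geq\frac1{4n^2}-28n^2\epsilon>0.
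\]
Since $P$ is pseudoeffective, $\vol(M)\geq1$. Corollary \ref{cor:h1} with $J=1+\frac1n$ now gives
\begin{equation}\label{psiM}
\psi(M)\geq1-40n^4\epsilon.
\end{equation}

It remains to subtract $s\ell$. Let $\tau=4n^2\epsilon$, and for $0\leq\sigma\leq1$ let
\[
p(\sigma)=(A-\sigma\ell)^{n-1}\cdot\ell.
\]
This function is non-increasing. We have $p(0)\geq\theta>\tau$, while $p(1)\leq v<\tau$ by \eqref{tail}. Choose $\sigma_0$ with $p(\sigma_0)=\tau$.

For $\sigma\leq\sigma_0$, we take $H=A-\sigma\ell$ in the definition of $R$. The classes $H$, $\ell$, $A-H$ and $A-\ell$ are nef and $P$ is pseudoeffective, so
\[
P\cdot H^{n-2}\cdot\ell\leq P\cdot A^{n-1}\leq\tau/n.
\]
Since $p(\sigma)\geq\tau$, it follows that
\[
R(M-\sigma\ell,\ell)\leq p(\sigma)\left(1+\frac{\tau}{np(\sigma)}\right)^{n-1}\leq p(\sigma)+2\tau.
\]
For all $\sigma\geq\sigma_0$, monotonicity gives $R(M-\sigma\ell,\ell)\leq3\tau$.

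Let $s\leq4n$ and $s'=\min(s,1)$. We have $n\int_0^{s'}p(\sigma)\,d\sigma=1-(A-s'\ell)^n$. So Lemma \ref{lem:subtract} and \eqref{psiM} yield
\[
\psi(M-s\ell)\geq(A-s'\ell)^n-40n^4\epsilon-3n\tau s\geq(A-s'\ell)^n-100n^4\epsilon.
\]
The term $(A-s'\ell)^n$ is nonnegative, which gives (2). If $s\leq1/n$, it is at least $(1-\frac1n)^n\geq\frac14$, which gives (3).
\end{proof}

\section{Formal meromorphic functions}

We can now count sections on $\fX$. We keep the divisor $M$ of Section \ref{s:M}, and fix an integer $m_0>0$ such that $m_0M$ is integral. Note that $\cI^k/\cI^{k+1}$ is a successive extension of the line bundles $-\sum k_iL_i$, where $k_i\geq0$ and $\sum k_i=k$.

\begin{proposition}\label{prop:count}
Let $\fX$ be as in Theorem \ref{thm:formal}, and let $\cM$ be a line bundle on $\fX$ with $\cM|_Y\equiv m_0M$. Then there is a $c>0$ such that $h^0(\fX,\cM^{\otimes j})\geq cj^{n+r}$ for $j\gg0$. Moreover, for $j\gg0$ there are $n+r$ algebraically independent ratios of sections of $\cM^{\otimes j}$.
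\end{proposition}
\begin{proof}
Changing $M$ within its numerical class, we may assume that $\cM|_Y=m_0M$. Let $m=jm_0$. The $\cI$-adic filtration of $\cM^{\otimes j}$ refines to a filtration whose quotients are the line bundles
\[
mM-\sum_ik_iL_i=m\bigl(M-\ell(u)\bigr),\qquad u_i=\frac{k_i}{mw_i},\quad (k_i)\in\mathbb Z_{\geq0}^r.
\]
Those with $|u|\geq4n$ have $H^0=H^1=0$, by Proposition \ref{prop:estimates}(1) and Corollary \ref{cor:vanishing}. Hence the groups $H^0(\cM^{\otimes j}/\cI^k\cM^{\otimes j})$ stabilize to $H^0(\fX,\cM^{\otimes j})$ as $k$ grows. The quantity $h^0-h^1$ is superadditive in short exact sequences. Therefore
\[
h^0(\fX,\cM^{\otimes j})\geq\sum_{|u|<4n}(h^0-h^1)\Bigl(Y,\ mM-\sum_ik_iL_i\Bigr).
\]
By \eqref{Lip}, we may compare the right side with a Riemann sum. With the normalization of Section \ref{s:M}, this gives
\[
\liminf_{j\to\infty}\frac{h^0(\fX,\cM^{\otimes j})}{m^{n+r}}\geq c'\int_{[0,4n]^r}\psi\bigl(M-\ell(u)\bigr)\,du
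\]
for a constant $c'>0$. By Proposition \ref{prop:estimates}(2) and (3), the integral is at least
\[
\frac1{4n^r}-100n^4\epsilon\,(4n)^r=\frac1{4n^r}\left(1-\frac{400\cdot4^r}{n^{r+2}}\right).
\]
This is positive because $n\geq90$, and the first assertion follows.

For the second, we use Okounkov's method of counting leading exponents. Fix a point $y\in Y$. A nonzero section of $\cM^{\otimes j}$ has order $k=O(j)$ along $Y$. Its leading term is a nonzero section of $\Sym^k\cN^\vee\otimes\cO_Y(mM)$. This bundle is a subbundle of a sum of copies of $\cO_Y(aH)$, where $H$ is a fixed very ample divisor and $a=O(j)$. So the section vanishes to order $O(j)$ at $y$.

Choose formal coordinates on $\fX$ and a trivialization of $\cM$ at $y$. To each nonzero section, attach the exponent in $\mathbb Z^{n+r}$ of its lowest monomial in the degree-lexicographic order. We get $h^0(\fX,\cM^{\otimes j})$ distinct exponents, all in a cube of side $O(j)$. For $j\gg0$, they cannot lie in an affine hyperplane. So there are sections $s_0,\dots,s_{n+r}$ with affinely independent exponents. Distinct monomials in the ratios $s_i/s_0$ then have distinct leading exponents, and these ratios are algebraically independent.
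\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formal}]
The Kawamata--Viehweg theorem says that $H^i(Y,-L)=0$ for $L$ nef and $i<\nu(L)$ \cite{Kaw}. Every nonzero combination $\sum k_iL_i$ with $k_i\geq0$ has numerical dimension at least $3$. Thus
\begin{equation}\label{H2}
H^i(Y,\cI^k/\cI^{k+1})=0\qquad\text{for }i\leq2\text{ and }k\geq1.
\end{equation}
So every line bundle on $Y$ extends uniquely to $\fX$. We apply Proposition \ref{prop:count} to the extension of $m_0M$. This gives the required $\cM$, and shows that the transcendence degree is at least $n+r$.

The opposite inequality is Hartshorne's argument \cite[\S6]{Har}. Since $L_i\cdot A^{n-1}>0$ for all $i$, the filtration above gives $h^0(\fX,\mathscr L^{\otimes j})=O(j^{n+r})$ for every line bundle $\mathscr L$ on $\fX$. As $\fX$ is regular, any finite set of meromorphic functions consists of ratios of sections of a single line bundle, with a common denominator. So any $n+r+1$ of them are algebraically dependent.
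\end{proof}

\begin{example}\label{ex:blowup}
In Theorem \ref{thm:formal}, one cannot in general take $\cM|_Y$ to be ample. Let $T\subset\mathbb P^{n+1}$ be a Zariski dense germ of a smooth analytic curve, meeting a hyperplane $\mathbb P^n$ transversally at a point $p$. Blow up $T$ in a thin neighborhood of the hyperplane, and let $\fX$ be the completion along the strict transform $Y=\operatorname{Bl}_p\mathbb P^n$. The normal bundle is the pullback $H$ of $\cO(1)$, which is nef and big.

An ample line bundle on $Y$ has the form $aH-bE$ with $b>0$, where $E$ is the exceptional divisor. The sections of its unique extension to $\fX$ are forms of degree $a$ on $\mathbb P^{n+1}$ that vanish on $T$. Hence they are all zero.
\end{example}

\section{Analytic neighborhoods}

To deduce Theorem \ref{thm:an}, we need both the line bundle and its sections to converge. Comparison results of this kind go back to Griffiths \cite{Gri1}. We give a short proof of the one we need, following the proof of the Andreotti--Grauert vanishing theorem.

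We use the finiteness theorem of \cite[Th\'eor\`eme 14]{AG} in the following form. Let $W$ be a complex manifold with a proper smooth function $\varphi:W\to[0,\rho)$, whose Levi form has at least $n$ negative eigenvalues outside a compact set. Then $H^i(W,\mathscr F)$ is finite dimensional for every vector bundle $\mathscr F$ and every $i\leq n-2$.

\begin{lemma}\label{lem:compare}
Suppose $\cN_{Y/X}$ is Griffiths positive, and let $\cI$ be the analytic ideal sheaf of $Y$. Then $Y$ has arbitrarily small neighborhoods $\Omega$ such that, for every vector bundle $\mathscr F$ on $\Omega$,
\[
H^i(\Omega,\cI^k\mathscr F)=0\qquad\text{for }i\leq n-2\text{ and }k\gg0.
\]
\end{lemma}
\begin{proof}
Let $\pi:\widetilde X\to X$ be the blowup along $Y$. Let $E$ be the exceptional divisor and $s$ the canonical section of $\cO(E)$. The bundle $\cO_E(E)$ is the tautological subbundle of $\pi^*\cN_{Y/X}$. The curvature of its induced metric is positive on an $n$-dimensional subspace at each point of $E$. Extend this metric to $\cO(E)$, and consider the function
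\[
\varphi(x,\xi)=|s(x)|^2+|\xi|^2
\]
on the total space of $\cO(E)$. After shrinking $X$, for small $\rho$ the function $\varphi$ maps $W=\{\varphi<\rho\}$ properly to $[0,\rho)$.

Near a point $p\in E$, choose a frame $e$ of $\cO(E)$ such that $h=|e|^2$ has $dh(p)=0$. Choose coordinates $(z,w)$ with $s=we$, and write $\xi=\zeta e$. Then
\[
\varphi=h(z,w)\,(|w|^2+|\zeta|^2).
\]
Near $p$, the Levi form of $h$ is negative on a fixed $n$-dimensional space of $z$-directions. Since $E$ is compact, for small $\rho$ the Levi form of $\varphi$ has at least $n$ negative eigenvalues wherever $0<\varphi<\rho$. So the pullback of $\mathscr F$ to $W$ has finite dimensional cohomology in degrees $i\leq n-2$.

Let $\Omega$ be the image in $X$ of $\{|s|^2<\rho\}$. Then $W$ is a family of discs over $\pi^{-1}(\Omega)$. Taylor expansion along these discs shows that, for every $k_0$, the group
\[
\bigoplus_{k=0}^{k_0}H^i\bigl(\pi^{-1}(\Omega),\pi^*\mathscr F(-kE)\bigr)=\bigoplus_{k=0}^{k_0}H^i(\Omega,\cI^k\mathscr F)
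\]
is a direct summand of $H^i(W,\mathscr F)$. Hence only finitely many of its terms are nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:an}]
Put $\lambda=\log(2r)$ and $n_0=150r^2\lambda$. Then $\log n_0\leq2.63+3\lambda\leq7.5\lambda$, so $n_0\geq20r^2\log n_0$. Since $t/\log t$ is increasing for $t\geq3$, we get $n\geq20r^2\log n$. The $L_i$ are ample, so \eqref{hyp} holds, and we may take $M$ and $m_0$ as before.

A successive extension of ample line bundles is Griffiths positive \cite{Gri2}. Choose $\Omega$ as in Lemma \ref{lem:compare}, inside a differentiable tubular neighborhood of $Y$. By that lemma and \eqref{H2}, we have $H^2(\Omega,\cI)=0$. So $H^2(\Omega,\cO_\Omega)$ injects into $H^2(Y,\cO_Y)$.

The class $c_1(m_0M)$ extends to a class in $H^2(\Omega,\mathbb Z)$. The image of this class in $H^2(\Omega,\cO_\Omega)$ restricts to zero on $Y$, so it is zero. By the exponential sequence, there is a holomorphic line bundle $\cM$ on $\Omega$ with $\cM|_Y\equiv m_0M$.

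Let $\fX$ be the formal completion of $X$ along $Y$. The same argument extends an ample class to $\Omega$. So the infinitesimal neighborhoods of $Y$ are projective, and GAGA lets us regard $\fX$ as a formal scheme. Lemma \ref{lem:compare}, in degrees $0$ and $1$, gives
\[
H^0(\Omega,\cM^{\otimes j})=H^0(\fX,\cM^{\otimes j})
\]
for every $j$. By Proposition \ref{prop:count}, the field $\mathbb C(X,Y)$ contains $n+r$ algebraically independent functions. It embeds in $K(\fX)$, so its transcendence degree is exactly $n+r$.
\end{proof}

The splitting hypothesis supplies the nef divisors $\ell_i$ on $Y$ from which $A$ and $P$ are built. For a general ample normal bundle, the natural substitutes are the determinants of its quotient sheaves. These may become nef only after blowing up $Y$, and the center of the blowup need not extend to the neighborhood. This leaves the following part of the question of Falla Luza, Loray and Pereira.

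\begin{question}
Is there a function $n_0(r)$ such that $\mathbb C(X,Y)$ has transcendence degree $\dim X$ whenever $\cN_{Y/X}$ is ample of rank $r$ and $\dim Y\geq n_0(r)$?
\end{question}

\end{document}
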